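\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\seg}{\mathbf s}
\newcommand{\rr}{\mathbf r}
\newcommand{\kk}{\mathbf k}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Enumerative geometry of semidefinite programs]
{Enumerative geometry of\\ semidefinite programs: a Matter of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A block program maximizes a linear function $\tr(CX)$ over positive semidefinite matrices $X$ in which certain diagonal blocks, or sums of diagonal blocks, equal the identity. The standard relaxation of group synchronization is of this type, and so is optimization over quantum channels or measurements. The algebraic degree of the program is the number of complex solutions, of given rank, of its optimality equations. The known formulas for this degree require generic constraints and fail here. We find it for every block program, real or Hermitian, with general cost $C$. As a consequence we count the critical points of rotation averaging on $SO(d)$, for all $d$ and any number of rotations. For $d=3$ the numbers are $4,\,64,\,1504,\,40768,\dots$
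\end{abstract}

\maketitle

\section{Introduction}

A \emph{semidefinite program} asks for the maximum of a linear function on an affine slice of the cone of positive semidefinite matrices. Its solution is an algebraic function of the data. Nie, Ranestad and Sturmfels \cite{NRS} measured the complexity of that function by the \emph{algebraic degree}, the number of complex solutions of the optimality equations with prescribed rank. Von Bothmer and Ranestad \cite{vBR} found a formula for it. Manivel, Micha\l ek, Monin, Seynnaeve and Vodi\v cka \cite{MMMSV} proved polynomiality results and treated general square matrices as well. Anderson \cite{And} announced an approach through symplectic degeneracy loci. See \cite{BBBKR} for an application to low rank factorizations.

In all of this work the constraints are generic. It is pointed out in \cite[\S3]{NRS} that special instances are important in applications, and they are left aside there. For special constraints, the counts we have found in the literature can be phrased in terms of solutions of rank one. They are those of Baillieul and Byrnes \cite{BB} for coupled planar rotors, of Chu and Watterson \cite{CW} for the multivariate eigenvalue problem, and of Cifuentes, Harris and Sturmfels \cite{CHS} for Shor relaxations.

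We study \emph{block programs}, in every rank. These are the programs whose constraints prescribe diagonal blocks, or sums of diagonal blocks (cf.\,\ref{defblock}). They include the usual relaxations of synchronization over the orthogonal and unitary groups \cite{BKS,EOKC}, linear optimization over quantum channels \cite{AD}, the conditional min-entropy \cite{KRS}, and the discrimination of mixed quantum states \cite{YKL}. Only the cost is taken general.

Roughly speaking, the dual program looks for critical points of $\sum\tr\Lambda_i$, where the $\Lambda_i$ are square matrices, on a locus where some larger matrix drops rank. Replacing each $\Lambda_i$ by its graph, we land in a product $Y$ of Grassmannians. The rank condition becomes a Schubert condition in general position. This device is familiar from pole placement \cite{BrB}.

The difficulty is the behaviour of the trace at infinity. Once the blocks have size at least two, its polar divisor is singular and meets the closure of every level set. We get around this by deforming $\tr\Lambda$ into $\varepsilon^{-1}\log\det(I+\varepsilon\Lambda)$. Nothing escapes in the limit, because a certain subgroup has finitely many orbits on $Y$ (cf.\,\ref{orbits}).

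The outcome is Theorem \ref{main}. It gives the algebraic degree of every block program as an explicit integral of Schubert classes, or equally in terms of symmetric functions (\ref{symfun}). We deduce the number of critical points of rotation averaging on $SO(d)$ in \ref{rot}. For $n$ rotations of $3$-space it is
$$
2^{n-1}\cdot\left\{\text{coefficient of $z^{2n-1}$ in }\
\frac{2z-1}{2z+1}\left(\frac{1+z-z^2}{(1-z)^2}\right)^{n}\right\}.
$$
This is the counterpart of the number $\binom{2n-2}{n-1}$ of Baillieul and Byrnes for rotations of the plane. For quantum channels the degree is a polynomial in the output dimension, see (\ref{qubit}).

Two of our tools are classical. The calculus of Lagrangian cycles, including the degeneration of the graph of a logarithmic differential, goes back to Sabbah \cite{Sab} and Ginzburg \cite{Gin}. The expansion of classes attached to degeneracy loci in Schur functions is due to Pragacz \cite{Pr1}, Laksov, Lascoux and Thorup \cite{LLT}, and Parusi\'nski and Pragacz \cite{PP}. We prove the versions we need.

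\section{Three examples to warm up}

\subsection{Rotations}\label{exrot}
Suppose $n$ cameras have unknown orientations $R_1,\dots,R_n\in SO(d)$, and noisy estimates of all the $R_iR_j^T$ are given. A least squares fit amounts to maximizing
\begin{equation}\label{energy}
E_C(R)=\sum_{i<j}\tr\,(C_{ij}R_jR_i^T)
\end{equation}
for some $d\times d$ matrices $C_{ij}$. We may normalize $R_n=I$. Stack the $R_i$ into an $nd\times d$ matrix $R$. Then $E_C$ is linear in $X=RR^T$, a positive semidefinite matrix whose diagonal blocks equal $I$. Forgetting the rank of $X$ gives a semidefinite program.

For $n=2$, the point $R_1$ is critical when $C_{12}R_1$ is a symmetric square root of $C_{12}C_{12}^T$. So there are $2^d$ critical points on $O(d)$, half of them on $SO(d)$. For $d=2$ this gives $4$ solutions of rank two. A program of the same size with generic constraints has $30$.

\subsection{Channels and measurements}\label{exch}
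A quantum channel from $\C^d$ to $\C^m$ is encoded by a positive semidefinite Hermitian matrix of size $md$ whose $m$ diagonal blocks add up to $I_d$. A measurement on $\C^d$ with $t$ outcomes is a list of $t$ positive semidefinite matrices adding up to $I_d$. In both cases one maximizes a linear figure of merit.

\subsection{A double pole}
Take a block of size one. The trace is then the coordinate $\lambda$ on $\PP^1$, and $d\lambda$ has a double pole at infinity. It is the limit of the forms $d\lambda/(1+\varepsilon\lambda)$, which have two simple poles. Section \ref{trace} carries this over to matrices. The two poles account for the squares in our formula.

\section{Programs, critical equations}

We treat two cases side by side. In the \emph{symmetric case}, $M_d$ is the space of complex symmetric $d\times d$ matrices. In the \emph{Hermitian case}, $M_d$ is the space of all complex $d\times d$ matrices, which is the complexification of the space of Hermitian ones. The trace form identifies $M_d$ with its dual. ``General'' means outside a proper Zariski closed subset.

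\subsection{Definition}\label{defblock}
Fix sizes $d_1,\dots,d_n\ge1$ and an $n\times t$ matrix of multiplicities $m_{ij}\ge0$ with no zero row or column. Put
$$
N_j=\sum_i m_{ij}d_i,\qquad M=\prod_{i=1}^nM_{d_i},\qquad M'=\prod_{j=1}^tM_{N_j}.
$$
Let $\A:M\to M'$ be the linear map such that $(\A\Lambda)_j$ is block diagonal, with $\Lambda_i$ repeated $m_{ij}$ times. Its adjoint is as follows: $(\A^*X)_i$ is the sum of the diagonal blocks of $X_1,\dots,X_t$ in the places occupied by $\Lambda_i$. The \emph{block program} with cost $C$ is
$$
\text{maximize }\ \sum_j\tr(C_jX_j)\quad\text{subject to}\quad \A^*X=I,\quad X_j\succeq0,
$$
over real symmetric, respectively Hermitian, matrices.

Example \ref{exrot} has $t=1$ and all $m_{i1}=1$. The examples in \ref{exch} have $n=1$. In the Hermitian case, the maps $\A$ are, up to a unitary change of basis, all the unital embeddings between finite dimensional $C^*$-algebras.

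The dual program minimizes $\sum\tr\Lambda_i$ subject to $\A\Lambda-C\succeq0$. Both programs are strictly feasible. Hence optimal pairs exist and satisfy the \emph{critical equations}
\begin{equation}\label{crit}
\A^*X=I,\qquad Z=\A\Lambda-C,\qquad X_jZ_j=Z_jX_j=0\quad(1\le j\le t),
\end{equation}
cf.\,\cite[\S2]{NRS}. From now on $\Lambda\in M$ and $C,X,Z\in M'$ are complex.

\subsection{A smooth model}
For $0\le r\le N$, consider the quadruples $(U,U',X,Z)$ with $X,Z\in M_N$ and
$$
\im X\subset U\subset\ker Z,\qquad \im Z\subset U'\subset\ker X.
$$
Here $U\subset\C^N$ has dimension $r$ and $U'\subset\C^N$ has codimension $r$. In the symmetric case we require $U'=U^\perp$. These quadruples form a vector bundle over a Grassmannian, or over a product of two. The total space has the same dimension as $M_N$.

For $\rr=(r_1,\dots,r_t)$, let $V_\rr$ be the product of these varieties for the pairs $(r_j,N_j)$. Define
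$$
\Phi:M\times V_\rr\longrightarrow M'\times M,\qquad
(\Lambda,U,U',X,Z)\longmapsto(\A\Lambda-Z,\ \A^*X).
$$

\subsection{Lemma}\label{finite}
{\em For general $C$, the fiber $\Phi^{-1}(C,I)$ is finite and reduced, and its cardinality does not depend on $C$. At each of its points, $\rk X_j=r_j$ and $\rk Z_j=N_j-r_j$.}

\begin{proof}
The source and target of $\Phi$ are smooth and irreducible, of the same dimension. The rank conditions define a dense open subset of the source. So the assertions hold for the fiber over a general point $(C,B)$.

Let $g,h\in\prod GL_{d_i}$, with $h=g^T$ in the symmetric case. Let $\hat g,\hat h$ be the block diagonal matrices made from them by the rule defining $\A$. The map $\Phi$ is equivariant for
$$
\Lambda\mapsto g\Lambda h,\quad Z\mapsto\hat gZ\hat h,\quad X\mapsto\hat h^{-1}X\hat g^{-1},
\quad C\mapsto\hat gC\hat h,\quad B\mapsto h^{-1}Bg^{-1}.
$$
A general $B$ can be moved to $I$ in this way.
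\end{proof}

\subsection{Definition}
The cardinality in \ref{finite} is the \emph{algebraic degree} $\delta(\rr)$ of the block program.

Every solution of (\ref{crit}) gives a point of such a fiber: take $U_j=\im X_j$ and $U'_j=\ker X_j$. Thus, for general $C$, the number $\delta(\rr)$ counts exactly the solutions of (\ref{crit}) with $\rk X_j=r_j$ for all $j$. The proof also shows that the right hand side $I$ may be replaced by any invertible $B\in M$.

\section{Grassmannians}

Let $G_d$ be the Lagrangian Grassmannian of $\C^d\oplus\C^d$ in the symmetric case, and the Grassmannian of all $d$-planes in the Hermitian case. It is homogeneous under $Sp_{2d}$, respectively $GL_{2d}$. Write $\mathfrak g$ for the Lie algebra of that group.

Sending $\Lambda$ to its graph $L_\Lambda=\{(v,\Lambda v)\}$ identifies $M_d$ with the open set of planes transversal to $L_\infty=0\oplus\C^d$.

\subsection{Covectors}
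The cotangent space at $L$ is
$$
T^*_LG_d=\{\xi\in\mathfrak g\mid \im\xi\subset L\subset\ker\xi\}.
$$
The covector $\xi$ takes the value $\tr(\xi\eta)$ on the tangent vector induced by $\eta\in\mathfrak g$. At $L_\Lambda$, the covector $\tr(X\,d\Lambda)$ is the matrix
\begin{equation}\label{xi}
\xi=\begin{pmatrix}\xi_{11}&\xi_{12}\\ \xi_{21}&\xi_{22}\end{pmatrix}
=\begin{pmatrix}-X\Lambda&X\\-\Lambda X\Lambda&\Lambda X\end{pmatrix}.
\end{equation}

Fix $L_0\in G_d$. The orbits of its stabilizer are the \emph{strata}
$$
\Sigma_k(L_0)=\{L\mid\dim L\cap L_0=k\}.
$$
The conormal space at $L$ to the stratum through $L$ is therefore
\begin{equation}\label{conormal}
T^*_LG_d\cap T^*_{L_0}G_d=\{\xi\in\mathfrak g\mid\im\xi\subset L\cap L_0,\ \ L+L_0\subset\ker\xi\}.
\end{equation}

\subsection{Schubert classes}
In the symmetric case, $\lambda$ runs over strict partitions, $b_\lambda$ is Schur's function $P_\lambda$, and $k(\lambda)$ is the number of parts. In the Hermitian case, $\lambda$ runs over all partitions, $b_\lambda$ is the Schur function $s_\lambda$, and $k(\lambda)$ is the number $k$ in the Frobenius symbol $\lambda=(\alpha_1,\dots,\alpha_k\,|\,\beta_1,\dots,\beta_k)$. Our reference for symmetric functions is \cite{Mac}.

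Let $S$ be the tautological subbundle of $G_d$, or a pullback of it. Write $c_u(S)$ for its Chern polynomial. Define classes $\sigma_\lambda(S)$ by
\begin{equation}\label{cauchy}
\prod_{a\ge1}c_{u_a}(S)^{-1}=\sum_\lambda\sigma_\lambda(S)\,b_\lambda(u_1,u_2,\dots).
\end{equation}
On $G_d$ these are the Schubert classes, and they vanish when $\lambda$ indexes no Schubert variety. This is the Cauchy identity combined with the Giambelli formula, which in the symmetric case is due to Pragacz \cite[\S6]{Pr2}.

\subsection{Lascoux coefficients}\label{lascoux}
In the symmetric case, the integers $\psi_\lambda$ with $k(\lambda)=k$ are defined by
\begin{equation}\label{psiS}
\prod_{1\le a\le b\le k}\frac1{1-x_a-x_b}=\sum_{k(\lambda)=k}\psi_\lambda\,s_{\lambda-(k,\dots,2,1)}(x_1,\dots,x_k).
\end{equation}
One has $\psi_{a}=2^{a-1}$ and $\psi_{a,b}=\sum_{c=b}^{a-1}\binom{a+b-2}{c}$. The others are Pfaffians in these \cite[Prop.\,7.12]{Pr1}. For instance,
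\begin{equation}\label{pf}
\psi_{a,b,c}=\psi_{a,b}\psi_c-\psi_{a,c}\psi_b+\psi_{b,c}\psi_a.
\end{equation}

In the Hermitian case, put $\psi_{(\alpha|\beta)}=\det\binom{\alpha_a+\beta_b}{\alpha_a}$. Expand Cauchy's determinant $\det\,(1-x_a-y_b)^{-1}$ in powers of $x$ and $y$. With $\rho=(k-1,\dots,1,0)$, this gives
\begin{equation}\label{psiH}
\prod_{1\le a,b\le k}\frac1{1-x_a-y_b}=\sum_{\alpha,\beta}\psi_{(\alpha|\beta)}\,s_{\alpha-\rho}(x)\,s_{\beta-\rho}(y).
\end{equation}

In both cases we set
$$
\Psi_k(S)=\sum_{k(\lambda)=k}\psi_\lambda\,\sigma_\lambda(S),\qquad
\Psi(S)=\sum_{k\ge0}\Psi_k(S),
$$
with $\Psi_0=1$.

\section{Conormal varieties}

Let $Y$ be a smooth projective variety of dimension $\ell$. Complete its cotangent bundle to the bundle of lines $\pi:\PP=\PP(\Omega_Y\oplus\mathcal O)\to Y$, and put $\zeta=c_1(\mathcal O_\PP(1))$. We call $\PP(\Omega_Y)$ the part \emph{at infinity}.

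Let $\Gamma\subset T^*Y$ be a locally closed subvariety of dimension $\ell$, with closure $\overline\Gamma$ in $\PP$. Its Segre class is
$$
\seg(\Gamma)=\pi_*\Big(\sum_{a\ge0}\zeta^a\cap[\overline\Gamma]\Big).
$$
We extend this to cycles by linearity. The variety $\Gamma$ need not be a cone.

\subsection{Lemma}\label{product}
{\em For two such cycles, $\displaystyle\int_\PP[\overline\Gamma]\cdot[\overline{\Gamma'}]=\int_Yc(\Omega_Y)\,\seg(\Gamma)\,\seg(\Gamma')$.}

\begin{proof}
Write $[\overline\Gamma]=\sum_a\zeta^{\ell-a}\pi^*\gamma_a$ with $\gamma_a$ of codimension $a$, and put $\gamma=\sum\gamma_a$. Define $\gamma'$ likewise. We have $\pi_*\sum\zeta^a=c(\Omega_Y)^{-1}$ by \cite[Ch.\,3]{Ful}. Hence $\seg(\Gamma)=\gamma/c(\Omega_Y)$, and the left hand side equals $\int_Y\gamma\gamma'/c(\Omega_Y)$.
\end{proof}

\subsection{Resolving the strata}\label{resol}
Fix $L_0\in G_N$. Let $\widetilde\Sigma_k$ be the variety of triples $(K,L,K')$ with $L\in G_N$ and
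$$
K\subset L\cap L_0,\qquad L+L_0\subset K',\qquad\dim K=\operatorname{codim}K'=k.
$$
In the symmetric case we require $K'$ to be the symplectic orthogonal of $K$. This variety is a $G_{N-k}$-bundle over the variety of pairs $(K,K')$. It is smooth and maps birationally onto the closure of $\Sigma_k(L_0)$. It carries the vector bundle
$$
\E=\{\xi\in\mathfrak g\mid\im\xi\subset K,\ K'\subset\ker\xi\}.
$$
Thus $\E=\operatorname{Sym}^2K$ in the symmetric case, and $\E=\operatorname{Hom}(\C^{2N}/K',K)$ in the Hermitian case.

Next let $G'=\prod_jG_{N_j}$ and $L_0\in G'$. Taking products, we get strata $\Sigma_\kk(L_0)$, resolutions $\widetilde\Sigma_\kk$, and bundles $\E$. For a morphism $f:Y\to G'$, let $S'_j$ be the pullback of the $j$-th tautological bundle. Let $\E_\kk$ be the pullback of $\E$ to $\widetilde Y=Y\times_{G'}\widetilde\Sigma_\kk$. Pulling back covectors defines a map
$$
\iota:\E_\kk\longrightarrow T^*Y.
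$$

\subsection{Proposition}\label{con}
{\em Suppose that $f$ is transversal to all the strata of $L_0$. Let $\Con_\kk$ be the closure of the conormal bundle of $f^{-1}\Sigma_\kk(L_0)$ in $T^*Y$.

\smallskip\noindent
{\bf(i)} The total space of $\E_\kk$ is smooth of pure dimension $\ell$, or empty. The map $\iota$ extends to a morphism $\bar\iota:\PP(\E_\kk\oplus\mathcal O)\to\PP$ taking infinity to infinity, and $\iota_*[\E_\kk]=[\Con_\kk]$.

\smallskip\noindent
{\bf(ii)} $\seg(\Con_\kk)=\prod_j\Psi_{k_j}(S'_j)$.}

\begin{proof}
(i) The map $\widetilde\Sigma_\kk\to G'$ is equivariant for the stabilizer of $L_0$. So the image of its differential contains the tangent space to the stratum, and $f$ is transversal to this map. Hence $\widetilde Y$ is smooth of the expected dimension, and the total space of $\E_\kk$ has dimension $\ell$.

By (\ref{conormal}), the fibers of $\E$ lie in conormal spaces to strata. Transversality says that pullback by $f$ is injective on these spaces. Thus $\iota$ is injective on each fiber and extends as stated.

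The part of $\widetilde\Sigma_\kk$ over a smaller stratum is a fiber bundle over that stratum, of positive codimension. By transversality its preimage in $\widetilde Y$ has the same codimension. So $f^{-1}\Sigma_\kk(L_0)$ is dense in $\widetilde Y$. Over this open set, $\iota$ is an isomorphism onto the conormal bundle.

(ii) By (i), $\seg(\Con_\kk)$ is the direct image of $c(\E_\kk)^{-1}\cap[\widetilde Y]$. This is the pullback by $f$ of the direct image of $c(\E)^{-1}\cap[\widetilde\Sigma_\kk]$. So we may assume that $Y=G'=G_N$. Choose a complete flag $F_\bullet$ with $F_N=L_0$.

In the symmetric case, $c(\E)^{-1}$ is the series (\ref{psiS}) in the Chern roots $x_a$ of $K^\vee$. The class $s_{\lambda-(k,\dots,1)}(x)$ is that of the Schubert variety
$$
\{K\subset L_0\mid\dim K\cap F_{N+1-\lambda_a}\ge a,\ \ 1\le a\le k\}.
$$
Its preimage in $\widetilde\Sigma_k$ maps onto $\{L\mid\dim L\cap F_{N+1-\lambda_a}\ge a\}$, which is the Schubert variety of class $\sigma_\lambda$. The map is birational, because a general $L$ over any given $K$ has $L\cap L_0=K$. The direct image of $c(\E)^{-1}$ is therefore $\Psi_k$.

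In the Hermitian case we use (\ref{psiH}), with $y_b$ the Chern roots of $\C^{2N}/K'$. The class $s_{\alpha-\rho}(x)s_{\beta-\rho}(y)$ is represented by the conditions
$$
\dim K\cap F_{N-\alpha_a}\ge a,\qquad\operatorname{codim}\,(K'+F_{N+\beta_a})\ge a.
$$
The same conditions on $L$ define the Schubert variety of class $\sigma_{(\alpha|\beta)}$, and we conclude as before.
\end{proof}

\section{The trace at infinity}\label{trace}

From here on
$$
Y=\prod_{i=1}^nG_{d_i}\ \supset\ M,
$$
with tautological subbundles $S_1,\dots,S_n$. Let $\Gamma\subset T^*Y$ be the graph of the differential of $\sum\tr\Lambda_i$ over $M$. In the notation of (\ref{xi}), it is given by $X=I$. Matrix equations are meant to hold in each of the $n$ factors.

Let $H$ be the product, over the factors, of the groups of matrices of the form
$\left(\begin{smallmatrix}g&0\\c&g\end{smallmatrix}\right)$
in $Sp_{2d_i}$, respectively $GL_{2d_i}$. (In the second case these are known as Shalika subgroups.) The group $H$ acts on $M$ by conjugations and translations, so it preserves $\Gamma$.

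\subsection{Lemma}\label{orbits}
{\em The group $H$ has finitely many orbits on $Y$. The union of their conormal bundles is
$$
\N=\{(L,\xi)\in T^*Y\mid\xi_{11}+\xi_{22}=0,\ \ \xi_{12}=0\}.
$$
In particular $\PP(\N)\subset\PP(\Omega_Y)$ has dimension at most $\ell-1$.}

\begin{proof}
It suffices to treat one factor. A plane $L$ is determined by three things: its projection $U$ to the first summand, its intersection $K$ with the second, and a linear map $U\to\C^d/K$. In the symmetric case $K=U^\perp$, and the map is a symmetric form on $U$.

The translations act transitively on the possible maps. The matrix $g$ moves the pair $(U,K)$. In the Hermitian case $g$ runs over $GL_d$, which has finitely many orbits on pairs of subspaces. In the symmetric case $g$ runs over the orthogonal group, which has finitely many orbits on subspaces by Witt's theorem.

A covector is conormal to an orbit if and only if it kills the Lie algebra of $H$. For $\eta=\left(\begin{smallmatrix}a&0\\c&a\end{smallmatrix}\right)$ we have
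$$
\tr(\xi\eta)=\tr\big((\xi_{11}+\xi_{22})a\big)+\tr(\xi_{12}c).
$$
In the Hermitian case $a$ and $c$ are arbitrary. In the symmetric case $a$ is any skew matrix and $c$ is any symmetric matrix, while $\xi_{11}+\xi_{22}$ is skew and $\xi_{12}$ is symmetric. Either way we get the stated equations.
\end{proof}

\subsection{Proposition}\label{key}
{\em {\bf(i)} $\overline\Gamma\setminus\Gamma\subset\PP(\N)$.\quad
{\bf(ii)} $\seg(\Gamma)=\prod_i\Psi(S_i)^2$.}

\begin{proof}
\emph{First deformation.} For $\varepsilon\in\C$, let $\Gamma_\varepsilon$ be the graph of
$$
X=(I+\varepsilon\Lambda)^{-1}
$$
over the open subset of $M$ where this makes sense. Thus $\Gamma_0=\Gamma$. Let $\Z\subset\PP\times\mathbb A^1$ be the closure of $\bigcup_\varepsilon\Gamma_\varepsilon\times\{\varepsilon\}$. It is irreducible of dimension $\ell+1$ and flat over $\mathbb A^1$.

Write $[\xi:\xi_0]$ for the homogeneous coordinates on the fibers of $\PP$. By (\ref{xi}), the variety $\Z$ satisfies the linear equations
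\begin{equation}\label{family}
\xi_{11}+\xi_{22}=0,\qquad\xi_{12}+\varepsilon\,\xi_{22}=\xi_0\,I.
\end{equation}

Look at the fiber over $\varepsilon=0$. Its points with $\xi_0=0$ lie in $\PP(\N)$. By \ref{orbits} they cannot fill a component of the fiber. At a point with $\xi_0\ne0$ the block $\xi_{12}$ is invertible. Since $\im\xi\subset L$, the plane $L$ projects onto the first summand, so it lies in $M$. Near such a point, $\Z$ is just the family of graphs, which is smooth over $\mathbb A^1$.

This proves (i). It also shows that the cycle of the fiber is $[\overline\Gamma]$. For general $\varepsilon$ the cycle of the fiber is $[\overline{\Gamma_\varepsilon}]$. We fix such an $\varepsilon\ne0$, so that
$$
\seg(\Gamma)=\seg(\Gamma_\varepsilon).
$$

\emph{The two polar divisors.} The variety $\Gamma_\varepsilon$ is the graph of $\varepsilon^{-1}d\log h$, where $h=\prod\det(I+\varepsilon\Lambda_i)$. Put $L'=L_{-I/\varepsilon}$. On each factor, $\det(I+\varepsilon\Lambda)$ is a quotient of two linear forms in the Pl\"ucker coordinates. The numerator vanishes on the planes meeting $L'$, and the denominator on those meeting $L_\infty$.

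A covector conormal both to a stratum of $L_\infty$ and to a stratum of $L'$ has image in $L_\infty\cap L'=0$, by (\ref{conormal}). So the two stratifications are transversal. Set
$$
O_{\kk,\kk'}=\Sigma_\kk(L_\infty)\cap\Sigma_{\kk'}(L').
$$
Apply \ref{con} to the diagonal $Y\to Y\times Y$ and the point $(L_\infty,L')$. We find that the conormal bundle of $O_{\kk,\kk'}$ has Segre class
\begin{equation}\label{two}
\prod_i\Psi_{k_i}(S_i)\,\Psi_{k'_i}(S_i).
\end{equation}

We also need local coordinates at a point $y\in O_{\kk,\kk'}$. In the $i$-th factor, take an affine chart $M_{d_i}$ with origin $L_\infty$ and containing $y_i$. Then $y_i$ is a matrix of corank $k_i$. After a change of basis it has an invertible principal block of size $d_i-k_i$. The Schur complement of that block is a submersion $W_i$ to $M_{k_i}$, defined near $y_i$. It preserves the corank, and it preserves the determinant up to a unit.

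Define $W'_i$ in the same way from $L'$. By transversality, $W$ and $W'$ are part of a system of analytic coordinates $(W,W',w)$ at $y$. In these coordinates
$$
h=h_0\prod_i\frac{\det W'_i}{\det W_i},\qquad h_0\text{ a unit}.
$$

\emph{Second deformation.} Let $\Z'\subset\PP\times\mathbb A^1$ be the closure of the family of graphs of $\tau\,d\log h$, for $\tau\ne0$. It is flat over $\mathbb A^1$, and its fiber over $\tau=1/\varepsilon$ is $\overline{\Gamma_\varepsilon}$. We claim that its fiber over $\tau=0$, as a cycle, is the sum of the closures of the conormal bundles of all the $O_{\kk,\kk'}$.

Suppose that $\tau_\nu\to0$ and that covectors $\tau_\nu\xi_\nu$, with $\xi_\nu\in\Gamma_\varepsilon$, tend to a point at infinity. Then the $\xi_\nu$ tend to the same point. So the part at infinity of the fiber lies in $\overline{\Gamma_\varepsilon}\setminus\Gamma_\varepsilon$. This has dimension less than $\ell$, and no component of the fiber lies at infinity.

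The rest is local. Translation by $\tau\,d\log h_0$ is the identity for $\tau=0$, so we may take $h_0=1$. Let $(A,A',a)$ be the cotangent coordinates dual to $(W,W',w)$. Then $\Z'$ satisfies
$$
W_iA_i=A_iW_i=-\tau I,\qquad W'_iA'_i=A'_iW'_i=\tau I,\qquad a=0.
$$
For $\tau=0$, these equations define the union of the conormal bundles of the rank strata. So the fiber has no components other than those claimed.

At a general point of the conormal bundle $\{W=W'=0,\ a=0\}$ of $O_{\kk,\kk'}$, all the $A_i$ and $A'_i$ are invertible. There the equations read
$$
W_i=-\tau A_i^{-1},\qquad W'_i=\tau (A'_i)^{-1},\qquad a=0.
$$
They define a manifold which is smooth over the $\tau$-line and agrees with $\Z'$ for $\tau\neq0$. It therefore agrees with $\Z'$, and this conormal bundle occurs with multiplicity one. The claim follows.

Summing (\ref{two}) over $\kk$ and $\kk'$ gives (ii).
\end{proof}

\section{A formula for the degree}

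\subsection{Theorem}\label{main}
{\em The algebraic degree of the block program with sizes $d_i$ and multiplicities $m_{ij}$, in either the symmetric or the Hermitian case, is}
$$
\delta(r_1,\dots,r_t)=\int_{G_{d_1}\times\dots\times G_{d_n}}
c(\Omega)\ \prod_{i=1}^n\Psi(S_i)^2\ \prod_{j=1}^t\Psi_{r_j}\Big(\bigoplus_iS_i^{\oplus m_{ij}}\Big).
$$

\begin{proof}
Taking direct sums of planes extends $\A$ to a morphism
$$
f:Y\longrightarrow G'=\prod_jG_{N_j},\qquad\text{with}\quad S'_j=\bigoplus_iS_i^{\oplus m_{ij}}.
$$
For general $C$, the graph $L_C$ is a general point of the homogeneous space $G'$. There are finitely many $H$-orbits on $Y$. By Kleiman's theorem \cite{Kle}, the restriction of $f$ to each of them is transversal to all the strata of $L_C$. In particular $f$ itself is transversal to these strata. So \ref{con} applies with $L_0=L_C$ and $\kk=\rr$.

Let $\xi$ be a nonzero vector of $\E_\rr$. It is conormal to a stratum of $L_C$. By transversality, $\iota(\xi)$ does not vanish on the tangent space to the $H$-orbit. Thus $\iota(\xi)\notin\N$. In view of \ref{key}(i), this gives
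$$
\bar\iota^{\,-1}(\overline\Gamma)=\iota^{-1}(\Gamma).
$$

We now identify this scheme. It lies over $M$. For $\Lambda\in M$, put $Z=\A\Lambda-C$. In each factor of $G'$, the subspaces $K$ and $K'$ of \ref{resol} have the form
$$
K=\{(v,Cv)\mid v\in U\},\qquad K'=\{(v,w)\mid w-Cv\in U'\},
$$
with $U\subset\ker Z$ and $\im Z\subset U'$. By (\ref{xi}), a vector of $\E$ is a matrix $X$ with $\im X\subset U$ and $U'\subset\ker X$. The map $\iota$ sends it to the covector $\A^*X$ at $\Lambda$. Hence $\iota^{-1}(\Gamma)=\Phi^{-1}(C,I)$ as schemes.

By \ref{finite}, this consists of $\delta(\rr)$ reduced points. Both $\Gamma$ and $\E_\rr$ are smooth of dimension $\ell$. The projection formula gives
$$
\delta(\rr)=\int_\PP[\overline\Gamma]\cdot[\overline{\Con_\rr}].
$$
It remains to apply \ref{product}, \ref{con}(ii) and \ref{key}(ii).
\end{proof}

The blocks can be separated. To each size $d$ we attach the symmetric function
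$$
F_d=\sum_\lambda\Big(\int_{G_d}c(\Omega)\,\Psi(S)^2\,\sigma_\lambda(S)\Big)\,b_\lambda.
$$
Let $\br{\ }_r$ be the linear form with $\br{b_\lambda}_r=\psi_\lambda$ if $k(\lambda)=r$, and $\br{b_\lambda}_r=0$ otherwise.

\subsection{Corollary}\label{symfun}
{\em Take $t$ sets of variables $u^{(1)},\dots,u^{(t)}$. Evaluate $F_{d_i}$ on the list in which $u^{(j)}$ is repeated $m_{ij}$ times, and multiply over $i$. Applying $\br{\ }_{r_j}$ in the variables $u^{(j)}$, for every $j$, yields $\delta(\rr)$. In particular, for one matrix with diagonal blocks $I_{d_1},\dots,I_{d_n}$,}
$$
\delta(r)=\br{F_{d_1}\cdots F_{d_n}}_r.
$$

\begin{proof}
The class $\Psi_r(S)$ is obtained by applying $\br{\ }_r$ to (\ref{cauchy}). The left hand side of (\ref{cauchy}) is multiplicative in $S$. So, before the linear forms are applied, the integral in \ref{main} is a product of integrals over the $G_{d_i}$.
\end{proof}

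\subsection{The first few functions}\label{small}
On $G_1=\PP^1$ we have $c(\Omega)\Psi^2=(1-2\sigma_1)(1+\sigma_1)^2=1$. Hence $F_1=b_1$ in both cases.

As a check, take the symmetric case with $t=1$, all $d_i=1$ and multiplicities $m_i$. Then $\delta(1)=m_1\cdots m_n\br{P_1^n}_1=2^{n-1}m_1\cdots m_n$. This is the count of \cite{CW}, with solutions taken up to sign.

\subsubsection{Symmetric case, $d=2$}
Here $G_2$ is a quadric threefold. We have $\Psi=1+\sigma_1+2\sigma_2+\sigma_{21}$ and $c(\Omega)=1-3\sigma_1+8\sigma_2-4\sigma_{21}$. It follows that $c(\Omega)\Psi^2=1-\sigma_1+2\sigma_2$, so
$$
F_2=P_{21}-P_2+2P_1.
$$

\subsubsection{Symmetric case, $d=3$}
The ring structure of $G_3$ is determined by Poincar\'e duality and the rules
\begin{gather*}
\sigma_1^2=2\sigma_2,\quad\sigma_1\sigma_2=2\sigma_3+\sigma_{21},\quad
\sigma_1\sigma_3=\sigma_{31},\\
\sigma_1\sigma_{21}=2\sigma_{31},\quad\sigma_1\sigma_{31}=2\sigma_{32},\quad\sigma_1\sigma_{32}=\sigma_{321}.
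\end{gather*}
Using $\Omega=\operatorname{Sym}^2S$ and \ref{lascoux}, we find the following coefficients.
$$
\begin{array}{c|rrrrrrrr}
&1&\sigma_1&\sigma_2&\sigma_3&\sigma_{21}&\sigma_{31}&\sigma_{32}&\sigma_{321}\\\hline
\Psi&1&1&2&4&1&3&3&1\\
\Psi^2&1&2&6&16&6&26&42&28\\
c(\Omega)&1&-4&15&-37&-15&46&-36&8\\
c(\Omega)\Psi^2&1&-2&5&-9&-3&6&0&0
\end{array}
$$
Therefore
\begin{equation}\label{F3}
F_3=P_{321}-2P_{32}+5P_{31}-9P_{21}-3P_3+6P_2.
\end{equation}

\subsubsection{Hermitian case, $d=2$}
Now $G_2$ is a quadric fourfold. With $\sigma=\sigma_1$ we get
$$
\Psi^2=1+2\sigma+3\sigma^2+4\sigma^3+4\sigma^4,\qquad
c(\Omega)=1-4\sigma+7\sigma^2-6\sigma^3+3\sigma^4.
$$
The product is $1-2\sigma+2\sigma^2$, so
\begin{equation}\label{F2H}
F_2=s_{22}-2s_{21}+2s_2+2s_{11}.
\end{equation}

\section{Counting rotations}

We return to the function $E_C$ of (\ref{energy}), with $R_n=I$. This section belongs to the symmetric case.

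\subsection{Proposition}\label{rot}
{\em For general $C$, all critical points of $E_C$ on $SO(d,\C)^{n-1}$ are nondegenerate. Their number is}
$$
\nu(d,n)=2^{1-n}\br{F_d^{\,n}}_d.
$$

\begin{proof}
The map $R\mapsto X=RR^T$ identifies $O(d,\C)^{n-1}$ with the variety of symmetric matrices of rank $d$ whose diagonal blocks equal $I$. The inverse map reads off the last block column. On this variety $\tr(CX)$ equals $2E_C$ plus a constant.

The conormal space at $X$ to the manifold of matrices of rank $d$ is $\{Z\mid ZX=0\}$. It contains no nonzero block diagonal matrix, because the diagonal blocks of $X$ are invertible. So the affine space $\{\A^*X=I\}$ cuts that manifold transversally.

Over the matrices $X$ of rank $d$, the variety $V_d$ is this conormal bundle. By Lagrange's rule, the critical scheme of $E_C$ on $O(d,\C)^{n-1}$ is therefore $\Phi^{-1}(C,I)$. By \ref{finite} and \ref{symfun}, it consists of $\br{F_d^n}_d$ reduced points.

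Finally, multiplying some of the $R_i$, $i<n$, on the left by a fixed reflection permutes the $2^{n-1}$ components transitively. It replaces $C$ by another general cost. So all components carry the same number of critical points.
\end{proof}

For $d\le3$ the answer collapses to a single residue. Let $F$ be a linear combination of the $P_\lambda$, and write
$$
F[z_1,\dots,z_k]=F(1/z_1,\dots,1/z_k,0,0,\dots).
$$
An entry $\infty$ may be dropped from the list. So may a pair of entries $z,-z$, since $F$ is a polynomial in the odd power sums.

\subsection{Lemma}\label{residues}
{\em With $w(z)=(1-2z)/(1+2z)$, we have}
\begin{align*}
2\br F_2+\br F_1&=\Res_{z=0}\,F[z,1-z]\,dz,\\
4\br F_3+2\br F_2-\br F_1&=-\Res_{z=0}\,w(z)\,F[z,1-z,\hf]\,dz.
\end{align*}

\begin{proof}
Integrals are taken over small circles $|z_1|<|z_2|<|z_3|$ and divided by $2\pi i$. For positive integers $\alpha_1,\dots,\alpha_k$, consider
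$$
\oint F[z_1,\dots,z_k]\ \Delta_k\ \prod_a z_a^{\alpha_a-1}dz_a,
\qquad\Delta_k=\prod_{a<b\le k}\frac{z_b-z_a}{z_b+z_a}.
$$
This number is alternating in $\alpha$. When $\alpha$ is a strict partition, it is the coefficient of $P_\alpha$ in $F$. Both facts follow from the generating function of the $Q_\alpha$, which form the basis dual to the $P_\alpha$ \cite[III.8]{Mac}.

We have $\sum\psi_az^{a-1}=1/(1-2z)$. Extend $\psi_{a,b}$ by skew symmetry. By (\ref{psiS}), the series $\sum\psi_{a,b}z_1^{a-1}z_2^{b-1}$ is the skew part of
$$
\kappa=\frac1{(1-2z_1)(1-z_1-z_2)}.
$$
Together with (\ref{pf}), this gives
\begin{gather*}
\br F_1=\oint\frac{F[z]\,dz}{1-2z},\qquad
\br F_2=\frac12\oint F[z_1,z_2]\,\Delta_2\,\kappa\,dz_1dz_2,\\
\br F_3=\frac12\oint\frac{F[z_1,z_2,z_3]\,\Delta_3\,\kappa}{1-2z_3}\,dz_1dz_2dz_3.
\end{gather*}

We evaluate by pushing the outermost circle to infinity. Suppose $\varphi$ is regular at $c$ and at $\infty$, and has only simple poles $x$ outside the circle. Then
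\begin{equation}\label{rule}
\oint\frac{\varphi(z)\,dz}{c-z}=\varphi(c)-\varphi(\infty)-\sum_x\frac{\Res_x\varphi}{c-x}.
\end{equation}
Applied to $z_2$ in $\br F_2$, with $c=1-z_1$, this yields the first identity. Applied to $z_3$ in $\br F_3$, it yields
$$
4\br F_3+2\br F_2=\oint F[z_1,z_2,\hf]\,w(z_1)\,w(z_2)\,\Delta_2\,\kappa\,dz_1dz_2.
$$
Now apply (\ref{rule}) to $z_2$. There is one outer pole $x=-\hf$. The right hand side becomes the residue at $z=0$ of
\begin{equation}\label{three}
-\frac{(1-2z)^2\,F[z,1-z,\hf]}{(1+2z)(3-2z)}
+\frac{F[z,\hf]}{1+2z}-\frac{2\,F[z]}{(1-2z)(3-2z)}.
\end{equation}

Put $A=F[\hf]-F[\infty]$ and $B=F[\tfrac32]-F[\infty]$. By (\ref{rule}), $A=2\br F_1$. By the same rule, the second and third terms of (\ref{three}) contribute $A/2$ and $(B-A)/2$.

For the first term, set $q=z(1-z)$. Then $F[z,1-z,\hf]$ is a polynomial in $1/q$, and
$$
-\frac{(1-2z)^2\,dz}{(1+2z)(3-2z)}=-w(z)\,dz+\frac{2\,dq}{3+4q}.
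$$
Use (\ref{rule}) in the variable $q$, with $c=-\frac34$, which corresponds to $z=-\hf$. The last summand then contributes $(A-B)/2$. The three contributions add up to $A/2=\br F_1$. This is the second identity.
\end{proof}

\subsection{Corollary}
{\em We have $\nu(2,n)=\binom{2n-2}{n-1}$, and}
\begin{equation}\label{so3}
\nu(3,n)=2^{n-1}\Res_{z=0}\ \frac{2z-1}{2z+1}\left(\frac{1+z-z^2}{z^2(1-z)^2}\right)^{n}dz.
\end{equation}

\begin{proof}
A matrix with a diagonal block $I_d$ has rank at least $d$. So $\br{F_d^n}_r=0$ for $r<d$, by \ref{symfun}. Put $v=1/(z(1-z))$.

The two variables $1/z$ and $1/(1-z)$ have sum $v$ and product $v$. Hence $P_1=v$ and $P_2=P_{21}=v^2$, so that $F_2[z,1-z]=2v$. The first identity of \ref{residues} gives $\br{F_2^n}_2=2^{n-1}\binom{2n-2}{n-1}$.

In three variables, let $e_1,e_2,e_3$ be the elementary symmetric functions and $D=e_1e_2-e_3$. Then
\begin{gather*}
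P_2=e_1^2,\qquad P_3=e_1^3-D,\qquad P_{21}=D,\\
P_{31}=De_1,\qquad P_{32}=De_2,\qquad P_{321}=De_3.
\end{gather*}
At $(1/z,\,1/(1-z),\,2)$ we have $e_1=v+2$, $e_2=3v$, $e_3=2v$ and $D=v(3v+4)$. Substituting in (\ref{F3}),
$$
F_3[z,1-z,\hf]=v(3v+4)(v+4)-3v(v+2)^2=4v(v+1).
$$
Now use the second identity of \ref{residues}, and then \ref{rot}.
\end{proof}

\subsection{Some numbers}
The value of $\nu(2,n)$ is that of Baillieul and Byrnes \cite{BB}. For rotations of $3$-space we get
$$
\begin{array}{c|rrrrr}
n&2&3&4&5&6\\\hline
\nu(3,n)&4&64&1504&40768&1197824
\end{array}
$$
The first entry agrees with the direct count in \ref{exrot}.

To find the growth, move the contour in (\ref{so3}) to the line $z=\hf+iy$. The pole at $z=-\hf$ contributes $O((8/9)^n)$. What remains is
$$
\frac1{4\pi}\int_{-\infty}^\infty\big(2v(v+1)\big)^n\,\frac{y^2\,dy}{1+y^2},
\qquad v=\frac4{1+4y^2}.
$$
The function $2v(v+1)=40\,(1-\frac{36}5y^2+\cdots)$ has its only maximum at $y=0$. Laplace's method gives
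$$
\nu(3,n)\ \sim\ \frac{5\sqrt5}{1728\sqrt\pi}\cdot\frac{40^n}{n^{3/2}}.
$$

\section{Counting channels}

We turn to the examples in \ref{exch}, which belong to the Hermitian case.

\subsection{Corollary}
{\em Fix $d$ and $r$. The algebraic degree, in rank $r$, of linear optimization over channels from $\C^d$ to $\C^m$ is a polynomial in $m$ of degree at most $d^2$. It vanishes for $r>d$. For $d=2$,}
\begin{equation}\label{qubit}
\delta(1)=\frac{m^2(m-1)(5m-7)}3,\qquad\delta(2)=\frac{m^2(m^2+5)}6.
\end{equation}

\begin{proof}
By \ref{symfun}, we must repeat the variables of $F_d$ $m$ times. This multiplies each power sum $p_k$ by $m$. The function $F_d$ has degree at most $\dim G_d=d^2$. Moreover, a partition with $k(\lambda)=r$ has size at least $r^2$. The first two assertions follow.

For $d=2$, the function (\ref{F2H}) becomes
$$
\frac{m^4p_1^4+3m^2p_2^2-4m^2p_1p_3}{12}-\frac{2\,(m^3p_1^3-mp_3)}3+2m^2p_1^2.
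$$
The only partition of size at most $4$ with $k(\lambda)=2$ is $(2,2)$, and $\psi_{22}=1$. The coefficients of $s_{22}$ in $p_1^4$, $p_2^2$ and $p_1p_3$ are $2$, $2$ and $-1$. This gives $\delta(2)$.

For a hook, $\psi_\lambda$ is the number of standard tableaux of shape $\lambda$. For $(2,2)$ that number is $2$. So, in degrees $1$ to $4$, the form $\br{\ }_1+2\br{\ }_2$ sends $p_1^k$ to $k!$ and kills the other monomials in the power sums. Hence $\delta(1)+2\delta(2)=2m^4-4m^3+4m^2$.
\end{proof}

By \cite{KRS}, the same numbers govern the conditional min-entropy of a general bipartite state. For two qubits they are $4$ and $6$. The first one counts unitary channels, and it equals $\nu(3,2)$, as it should.

\subsection{Measurements}
For the discrimination of $t$ general mixed states on $\C^d$, Theorem \ref{main} reads
$$
\delta(r_1,\dots,r_t)=\int_{G_d}c(\Omega)\,\Psi^2\,\Psi_{r_1}\cdots\Psi_{r_t}.
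$$
For $d=2$ and all $r_j=1$, this is $\int(1-2\sigma+2\sigma^2)(\sigma+\sigma^2+\sigma^3)^t$. It equals $2$ for $t=2,3,4$, and $0$ for $t>4$.

\section{Final remarks}

The cost $C$ has been general throughout. Costs of low rank, or costs supported on a sparse graph, need not satisfy the transversality used in \ref{main}. For them our numbers are only upper bounds for the number of nondegenerate solutions, since such solutions persist under perturbation.

In particular $\nu(d,n)$ bounds the number of nondegenerate real critical points of (\ref{energy}), for every $C$. We do not know whether all $64$ critical points for three rotations of $3$-space can be real.

The $\delta(\rr)$ solutions need not form a single Galois orbit. The proof of \ref{rot} shows them splitting into $2^{n-1}$ sets of equal size. We have not determined the Galois groups.

\end{document}
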